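\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lD}{\lambda_1^{\mathrm{Dir}}}
\newcommand{\lp}{\lambda_1^{[p]}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Faber--Krahn inequalities for Maxwell and Hodge eigenvalues\\ in every dimension and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lp(\Omega)$ be the first eigenvalue of the Hodge Laplacian on closed $p$-forms of a convex domain $\Omega\subset\R^n$, and let $V_p(\Omega)$ be its $p$-th intrinsic volume. For $n=3$ and $p=2$ these are the first Maxwell eigenvalue and half the perimeter. We prove that the infimum of $\lp V_p^{2/p}$ equals the Faber--Krahn constant of $\R^p$ up to a factor $1-O(p^{-2/3})$, uniformly in $n$. Domains collapsing onto a $p$-dimensional ball are therefore asymptotically optimal. When $V_p$ is replaced by the largest volume of a $p$-dimensional section, we obtain the Faber--Krahn constant up to a factor $O(\log n)$, in every degree. In the Maxwell degree $p=n-1$, the inequality for sections is asymptotically sharp, and the perimeter inequality extends to mean-convex cavities. Along sequences collapsing to dimension at most $p$ we obtain the exact constant. The proofs regard the energy density of an eigenform as a diffuse $p$-dimensional surface, and observe a random point of it through Gaussian noise.
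\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scope of the paper}

The first Maxwell eigenvalue $\lambda_1^{\mathrm{Max}}$ of a perfectly conducting cavity can be arbitrarily small when its volume or its perimeter is prescribed \cite{KLZ}. Henrot, Mazari-Fouquer, Privat and Stantejsky \cite{HMPS} showed that $\Per(\Omega)\lambda_1^{\mathrm{Max}}(\Omega)$ has a positive infimum among convex domains of $\R^3$. They conjectured that this infimum is the value $2\pi j_{0,1}^2$ of an infinitely flat disc.

This is one of a family of questions indexed by a dimension $n$ and a degree $p$. The Payne--Weinberger inequality \cite{PW} answers the case $p=1$, and the Faber--Krahn inequality answers the case $p=n$. In both cases the optimal shape is a ball of dimension $p$, and the optimal constant does not depend on $n$. Neither proof applies in the intermediate degrees. There, the lower bounds of Savo \cite{Savo} have constants that deteriorate with $n$.

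We treat all pairs $(n,p)$ together. Our main result is an explicit lower bound, independent of $n$, whose ratio to the value of the flat $p$-ball tends to one as $p\to\infty$. We then replace the intrinsic volume by the volume of a single flat section, at the cost of a logarithm. We do not determine the exact infimum in a fixed intermediate degree; see Section~\ref{Se:Perspectives}.

\subsection{Notations}

Throughout, $n\geq2$ and $1\leq p\leq n$. The letters $c$ and $C$ denote positive universal constants.
\begin{itemize}
\item $\mathcal C_n$ is the class of nonempty bounded open convex subsets of $\R^n$.
\item $\mathbb B^p$ is the unit ball of $\R^p$ and $\omega_p$ is its volume.
\item The intrinsic volumes of a convex set are defined by the Steiner formula
$$|\Omega+r\mathbb B^n|=\sum_{j=0}^n\omega_{n-j}V_j(\Omega)r^{n-j}.$$
They are monotone under inclusion and continuous for the Hausdorff distance. One has $V_{n-1}=\frac12\Per$, and $V_p=\mathcal H^p$ on convex sets of dimension $p$ \cite{Schneider}.
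\item $\vol_p(\Omega)$ is the supremum of $\mathcal H^p(\Omega\cap F)$ over affine subspaces $F$ of dimension $p$. By monotonicity, $\vol_p\leq V_p$.
\item $\lD$ is the first Dirichlet eigenvalue of the Laplacian. The Faber--Krahn constant of $\R^p$ is
$$\mathsf F_p:=\lD(\mathbb B^p)\,\omega_p^{2/p}=j_{p/2-1,1}^2\,\omega_p^{2/p},$$
where $j_{\nu,1}$ is the first positive zero of the Bessel function $J_\nu$.
\item $\iota_v$ is the interior product with a vector $v$, and $\iota_i:=\iota_{e_i}$.
\item $G$ is a standard Gaussian vector of $\R^n$.
\end{itemize}

\subsection{The first eigenvalue in degree $p$}

Let $\Omega$ be a bounded Lipschitz domain. We denote by $\mathcal S_p(\Omega)$ the space of $p$-forms $\beta\in L^2(\Omega)$ with $d\beta=0$ for which there exists a $(p-1)$-form $\delta\beta\in L^2(\Omega)$ such that
\begin{equation}\label{Eq:Delta}
\int_\Omega\langle\beta,d\zeta\rangle=\int_\Omega\langle\delta\beta,\zeta\rangle
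\qquad\text{for every $(p-1)$-form }\zeta\in H^1(\Omega).
\end{equation}
This encodes the boundary condition $\iota_{\mathbf n}\beta=0$, where $\mathbf n$ is the outer normal. We set
\begin{equation}\label{Eq:Lambda}
\lp(\Omega):=\min_{\beta\in\mathcal S_p(\Omega)\setminus\{0\}}\frac{\int_\Omega|\delta\beta|^2}{\int_\Omega|\beta|^2}.
\end{equation}
On convex domains this is the eigenvalue studied in \cite{GS,Savo}. It is the first nonzero Neumann eigenvalue for $p=1$ and the first Dirichlet eigenvalue for $p=n$. For $p=n-1$, the Hodge dual of $\beta$ is a solenoidal field normal to the boundary, and \eqref{Eq:Lambda} is the electric formulation of $\lambda_1^{\mathrm{Max}}(\Omega)$.

We shall use the Gaffney inequality: every $\beta\in\mathcal S_p(\Omega)$ lies in $H^1(\Omega)$, and
\begin{equation}\label{Eq:Gaffney}
\int_\Omega|\nabla\beta|^2\leq\int_\Omega|\delta\beta|^2.
\end{equation}
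It holds for every $p$ when $\Omega\in\mathcal C_n$ \cite{Mitrea}. It also holds for $p=n-1$ when $\partial\Omega$ is smooth and the sum $H$ of its principal curvatures is nonnegative, since the two sides then differ by $\int_{\partial\Omega}H|\beta|^2$ \cite{RS}.

\subsection{Shape optimisation in degree $p$: formulation and main results}

Consider the thin domains $\mathbb B^p\times\varepsilon\mathbb B^{n-p}$. If $\varphi$ is the first Dirichlet eigenfunction of $\mathbb B^p$, then $\varphi\,dx_1\wedge\dots\wedge dx_p$ is admissible in \eqref{Eq:Lambda}. Hence
\begin{equation}\label{Eq:Thin}
\lp(\mathbb B^p\times\varepsilon\mathbb B^{n-p})\leq\lD(\mathbb B^p).
\end{equation}
As $\varepsilon\to0$, their intrinsic volumes of order $j>p$ tend to zero, so prescribing one of these gives an ill-posed problem. The first meaningful constraint is $V_p$, which leads to
\begin{equation}\label{Eq:P}\tag{$\mathcal P_{n,p}$}
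\boxed{\ m_{n,p}:=\inf_{\Omega\in\mathcal C_n}J_p(\Omega),\qquad J_p(\Omega):=\lp(\Omega)\,V_p(\Omega)^{2/p}.\ }
\end{equation}
By \eqref{Eq:Thin}, $m_{n,p}\leq\mathsf F_p$. The value conjectured in \cite{HMPS} corresponds to $m_{3,2}=\mathsf F_2$.

\subsubsection{An asymptotically sharp lower bound}

\begin{theorem}[Asymptotic optimality of the flat ball]\label{Th:Main}
For every $1\leq p\leq n$ and every $\Omega\in\mathcal C_n$,
\begin{equation}\label{Eq:Main}
\lp(\Omega)\,V_p(\Omega)^{2/p}\geq\frac{\pi\,p^3}{2e\,(p!)^{2/p}}.
\end{equation}
Consequently, for all $n\geq p$,
$$\bigl(1-Cp^{-2/3}\bigr)\,\mathsf F_p\leq m_{n,p}\leq\mathsf F_p.$$
\end{theorem}

\subsubsection{Lower bounds in terms of a single section}

Savo \cite{Savo} related $\lp$ to the smaller quantity $\vol_p$. The natural conjecture, which we believe goes back to him, is
\begin{equation}\label{Eq:Savo}
\lp(\Omega)\,\vol_p(\Omega)^{2/p}\geq\mathsf F_p\qquad\text{for every }\Omega\in\mathcal C_n.
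\end{equation}
For $p=1$ and $p=n$ this is exactly the Payne--Weinberger and the Faber--Krahn inequality. It would imply $m_{n,p}=\mathsf F_p$.

\begin{theorem}[The section inequality up to a logarithm]\label{Th:Sections}
For every $1\leq p\leq n$ and every $\Omega\in\mathcal C_n$,
$$\lp(\Omega)\,\vol_p(\Omega)^{2/p}\geq\frac{c}{\log n}\,\mathsf F_p.$$
\end{theorem}

In the Maxwell degree, Theorem~\ref{Th:Main} gives \eqref{Eq:Savo} asymptotically.

\begin{corollary}\label{Co:Maxwell}
For every $\Omega\in\mathcal C_n$,
$$\lambda_1^{\mathrm{Max}}(\Omega)\,\vol_{n-1}(\Omega)^{2/(n-1)}\geq\bigl(1-Cn^{-2/3}\bigr)\,\mathsf F_{n-1}.$$
\end{corollary}

\subsubsection{Mean-convex cavities and collapsing sequences}

For the perimeter, convexity can be weakened.

\begin{theorem}[Mean-convex cavities]\label{Th:MeanConvex}
Let $\Omega\subset\R^n$ be a bounded smooth domain with $H\geq0$ on $\partial\Omega$. Then
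$$\lambda_1^{\mathrm{Max}}(\Omega)\Per(\Omega)^{2/(n-1)}\geq\frac{(n-1)^2}{4}\,\omega_n^{2/(n-1)}.$$
The right-hand side is $1-O(n^{-2/3})$ times the value $2^{2/(n-1)}\mathsf F_{n-1}$ of the flat ball.
\end{theorem}

Along collapsing sequences we obtain the exact constant, with no assumption on the thickness profile.

\begin{theorem}[Collapse]\label{Th:Collapse}
Let $\Omega_k\in\mathcal C_n$ have diameter one, and assume that $\overline{\Omega_k}\to K$ in the Hausdorff sense.
\begin{itemize}
\item[(i)] If $\dim K<p$, then $J_p(\Omega_k)\to+\infty$.
\item[(ii)] If $\dim K=p$, then $\liminf_k\lp(\Omega_k)$ is at least the first Dirichlet eigenvalue of the relative interior of $K$. In particular $\liminf_kJ_p(\Omega_k)\geq\mathsf F_p$, and equality forces $K$ to be a $p$-dimensional ball.
\end{itemize}
\end{theorem}

For $(n,p)=(3,2)$, part (i) is proved in \cite{HMPS}. Part (ii) replaces the unspecified constant in the planar collapse theorem of \cite{HMPS} by the optimal one, $2\pi j_{0,1}^2$.

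\subsection{Plan of the paper}

Section~\ref{Se:Prelim} attaches to a first eigenform a random point $X$ of $\Omega$. It shows that $X$ is at least as hard to recover from a noisy observation as a certain Gaussian vector of $\R^p$. Section~\ref{Se:Main} converts this into a lower bound on $V_p$. Section~\ref{Se:Sections} transfers the same estimate to log-concave measures on $\Omega$ and constructs a large random section. Section~\ref{Se:Last} proves Theorems~\ref{Th:MeanConvex} and~\ref{Th:Collapse}.

\subsection{Bibliographical references}

\paragraph{Maxwell and Hodge eigenvalues.}
The closest works are \cite{HMPS} and \cite{Savo}. Savo compares $\lp$ with the inverse square of the $p$-th semi-axis of the John ellipsoid. This implies $m_{n,p}>0$, as is observed for $n=3$ in \cite{LPS}, where cuboids are also studied. Earlier bounds in terms of the diameter are due to Guerini and Savo \cite{GS}.

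\paragraph{Origin of the tools.}
Lemma~\ref{Le:Variation} is an identity of Rellich type. We read it as a bound on the first variation of a generalised varifold, in the sense of Ambrosio and Soner \cite{AS}. Lemma~\ref{Le:VanTrees} adapts the van Trees inequality \cite{VT} to this setting. Integrating such a bound along the heat flow is the classical route, going back to Stam, from Fisher information to entropy.

Intrinsic volumes were used to bound the capacity of Gaussian channels by Jog and Anantharam \cite{JA}, and their sum governs universal coding in Gaussian noise, by work of Mourtada \cite{Mourtada}. Theorem~\ref{Th:Sections} depends on the Gaussian comparison of Bizeul and Klartag \cite{BK} and on the recent solution of the Kannan--Lov\'asz--Simonovits conjecture, for which see \cite{BKL,BaKa}. Our other results do not use these two inputs. The proof of Theorem~\ref{Th:MeanConvex} is modelled on the transport proof of the isoperimetric inequality and on its versions for submanifolds \cite{Castillon,Brendle}.

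\subsection{Conclusion and perspectives}\label{Se:Perspectives}

The equality $m_{n,p}=\mathsf F_p$ is not proved here for any $1<p<n$. In particular, we do not prove the three-dimensional conjecture of \cite{HMPS}: for $p=2$ the constant in \eqref{Eq:Main} is $2\pi/e\approx2.31$, whereas $\mathsf F_2\approx18.17$. Theorem~\ref{Th:Main} identifies the optimal value to leading order, but does not describe minimising sequences. Finally, \eqref{Eq:Savo} predicts that the logarithm in Theorem~\ref{Th:Sections} can be removed.

\section{Preliminary material: eigenforms as diffuse surfaces}\label{Se:Prelim}

In this section $\Omega$ is a bounded Lipschitz domain on which \eqref{Eq:Gaffney} holds. We write $\lambda:=\lp(\Omega)$ and fix a real minimiser $\beta$ of \eqref{Eq:Lambda} with $\|\beta\|_{L^2}=1$. Let $X$ be a random point of $\Omega$, independent of $G$, with density
$$\rho:=|\beta|^2.$$
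On $\{\rho>0\}$, define a symmetric matrix field by
$$P_{ij}:=\frac{\langle\iota_i\beta,\iota_j\beta\rangle}{|\beta|^2}.$$
Since $|\iota_v\beta|\leq|v||\beta|$ and $\sum_i|\iota_i\beta|^2=p|\beta|^2$, we have
\begin{equation}\label{Eq:Pbounds}
0\leq P\leq I,\qquad\tr P=p.
\end{equation}
The matrix $P$ plays the role of the projection onto the tangent plane of a $p$-dimensional surface.

\subsection{A first variation formula}

\begin{lemma}\label{Le:Variation}
There is a vector field $b$ with $\E|b(X)|^2\leq4\lambda$ such that
\begin{equation}\label{Eq:Variation}
\E\tr(P\,DZ)(X)=-\E\,(b\cdot Z)(X)\qquad\text{for every }Z\in C^1(\overline\Omega;\R^n).
\end{equation}
In particular,
\begin{equation}\label{Eq:Variation2}
\E\tr(P\,DZ)(X)\leq2\sqrt\lambda\,\bigl(\E|Z(X)|^2\bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
As $\beta\in H^1$ is closed, Cartan's formula gives $d\iota_j\beta=\partial_j\beta$. Hence
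$$d(\iota_Z\beta)=\sum_{i,j}\partial_iZ_j\,dx_i\wedge\iota_j\beta+\sum_jZ_j\,\partial_j\beta.$$
Taking $\zeta=\iota_Z\beta$ in \eqref{Eq:Delta}, we obtain
$$\int_\Omega\rho\tr(P\,DZ)=\int_\Omega\sum_jZ_j\bigl(\langle\delta\beta,\iota_j\beta\rangle-\langle\partial_j\beta,\beta\rangle\bigr).$$
This is \eqref{Eq:Variation} with $\rho\,b_j:=\langle\partial_j\beta,\beta\rangle-\langle\delta\beta,\iota_j\beta\rangle$. Pairing with a unit vector shows that $\sqrt\rho\,|b|\leq|\nabla\beta|+|\delta\beta|$. By \eqref{Eq:Gaffney}, the $L^2$ norm of the right-hand side is at most $2\sqrt\lambda$.
\end{proof}

\subsection{Observation through Gaussian noise}

For $s>0$, set
$$Y_s:=X+\frac{G}{\sqrt s},\qquad\mathsf m(s):=\E\bigl|X-\E[X\mid Y_s]\bigr|^2.$$
Thus $\mathsf m(s)$ is the least mean square error made in estimating $X$ by a function of $Y_s$. We denote by $g_s(z):=(s/2\pi)^{n/2}e^{-s|z|^2/2}$ the density of $G/\sqrt s$.

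\begin{lemma}\label{Le:VanTrees}
For every $s>0$,
$$\mathsf m(s)\geq\frac{p^2}{4\lambda+ps}.$$
\end{lemma}

The right-hand side is exactly the error for a Gaussian vector of $\R^p$ with covariance $\frac{p}{4\lambda}I$. It does not involve $n$.

\begin{proof}
The function $a(y):=\E[X\mid Y_s=y]$ is bounded. For fixed $y$, apply \eqref{Eq:Variation} to $Z(x):=g_s(y-x)\,(x-a(y))$. By \eqref{Eq:Pbounds},
$$\tr(P\,DZ)(x)=g_s(y-x)\bigl[p+s\,(x-a(y))\cdot P(x)(y-x)\bigr].$$
Integrating \eqref{Eq:Variation} over $y\in\R^n$ gives
$$p=-\E\Bigl[\bigl(X-a(Y_s)\bigr)\cdot\bigl(b(X)+\sqrt s\,P(X)G\bigr)\Bigr].$$
Since $G$ is centred and independent of $X$,
$$\E\bigl|b(X)+\sqrt s\,P(X)G\bigr|^2=\E|b(X)|^2+s\,\E\tr\bigl(P(X)^2\bigr)\leq4\lambda+ps.$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Asymptotic optimality of the flat ball: proof of Theorem~\ref{Th:Main}}\label{Se:Main}

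Let $\Omega\in\mathcal C_n$ and define the Wills polynomial
$$\mathcal W(\tau):=\sum_{j=0}^nV_j(\Omega)\tau^j.$$
We use three classical facts.
\begin{enumerate}
\item Hadwiger's formula \cite{Hadwiger}, a consequence of the Steiner formula:
\begin{equation}\label{Eq:Hadwiger}
\int_{\R^n}e^{-s\dist(y,\Omega)^2/2}\,dy=\Bigl(\frac{2\pi}s\Bigr)^{n/2}\mathcal W\Bigl(\sqrt{\frac s{2\pi}}\Bigr).
\end{equation}
\item The positive sequence $(j!\,V_j(\Omega))_{0\leq j\leq n}$ is log-concave. This consequence of the Alexandrov--Fenchel inequality is due to Chevet and McMullen \cite{McMullen}.
\item De Bruijn's identity, in the form given in \cite{GSV}. If $f_s$ is the density of $Y_s$, then
\begin{equation}\label{Eq:IMMSE}
-\int_{\R^n}f_s\log f_s=\frac n2\log\frac{2\pi e}s+\frac12\int_0^s\mathsf m(r)\,dr.
\end{equation}
\end{enumerate}

\subsection{A lower bound on the Wills polynomial}

\begin{proposition}\label{Pr:Wills}
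For every $\tau>0$,
$$\mathcal W(\tau)\geq\Bigl(\frac{\pi ep}{2\lambda}\Bigr)^{p/2}\tau^p.$$
\end{proposition}

\begin{proof}
Set $s:=2\pi\tau^2$. The relative entropy of $f_s$ with respect to the probability density proportional to $e^{-s\dist(\cdot,\Omega)^2/2}$ is nonnegative. By \eqref{Eq:Hadwiger}, this reads
\begin{equation}\label{Eq:Gibbs}
-\int_{\R^n}f_s\log f_s\leq\frac n2\log\frac{2\pi}s+\log\mathcal W(\tau)+\frac s2\,\E\dist(Y_s,\Omega)^2.
\end{equation}
Let $N(y)$ be the point of $\overline\Omega$ nearest to $y$. Since $\Omega$ is convex and contains $X$,
$$\dist(Y_s,\Omega)^2\leq|Y_s-X|^2-|N(Y_s)-X|^2.$$
As $N(Y_s)$ is a function of $Y_s$, it follows that $\E\dist(Y_s,\Omega)^2\leq n/s-\mathsf m(s)$. We insert this bound and \eqref{Eq:IMMSE} into \eqref{Eq:Gibbs}. All the terms containing $n$ cancel, leaving
$$\log\mathcal W(\tau)\geq\frac12\int_0^s\mathsf m(r)\,dr+\frac s2\,\mathsf m(s).$$
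Put $u:=ps/(4\lambda)$. Lemma~\ref{Le:VanTrees} and the inequality $\log(1+1/u)\geq1/(1+u)$ give
$$\log\mathcal W(\tau)\geq\frac p2\Bigl(\log(1+u)+\frac u{1+u}\Bigr)\geq\frac p2\log(eu).$$
Since $eu=\pi ep\tau^2/(2\lambda)$, the proposition follows.
\end{proof}

\subsection{Conclusion of the proof}

We choose $\tau$ so that the term of degree $p$ is the largest one in $\mathcal W(\tau)$. Let $v_j:=j!\,V_j(\Omega)$ and $q:=v_p/v_{p-1}$. By log-concavity, $v_j\leq v_pq^{j-p}$ for every $j$. With $\tau:=p/q$,
$$\mathcal W(\tau)\leq v_pq^{-p}\sum_{j\geq0}\frac{(q\tau)^j}{j!}=\frac{p!\,e^p}{p^p}\,V_p(\Omega)\,\tau^p.$$
Comparing with Proposition~\ref{Pr:Wills}, we find
$$\lambda\,V_p(\Omega)^{2/p}\geq\frac{\pi ep}2\Bigl(\frac{p!\,e^p}{p^p}\Bigr)^{-2/p},$$
which is \eqref{Eq:Main}.

Since $1\leq p!\,e^pp^{-p}\leq e\sqrt p$, the right-hand side is $\frac{\pi ep}2\bigl(1+O(\frac{\log p}{p})\bigr)$ as $p\to\infty$. Stirling's formula and the expansion $j_{\nu,1}=\nu+O(\nu^{1/3})$ give
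\begin{equation}\label{Eq:Asymptotics}
\omega_p^{2/p}=\frac{2\pi e}p\Bigl(1+O\Bigl(\frac{\log p}p\Bigr)\Bigr),\qquad
\mathsf F_p=\frac{\pi ep}2\bigl(1+O(p^{-2/3})\bigr).
\end{equation}
This proves the lower bound on $m_{n,p}$. The upper bound follows from \eqref{Eq:Thin} and the continuity of $V_p$.\qed

\section{Existence of a large section: proofs of Theorem~\ref{Th:Sections} and Corollary~\ref{Co:Maxwell}}\label{Se:Sections}

Let $\Omega\in\mathcal C_n$. For a positive semidefinite $n\times n$ matrix $A$ and $1\leq j\leq p$, let $t_j(A)$ be the sum of all the eigenvalues of $A$ except the $p-j$ largest ones. Equivalently,
\begin{equation}\label{Eq:KyFan}
t_j(A)=\min\bigl\{\tr(\Pi A):\ \Pi\text{ an orthogonal projection},\ \dim\ker\Pi=p-j\bigr\}.
\end{equation}
This quantity is nondecreasing in $A$ and in $j$. We first find a log-concave random vector in $\Omega$ whose covariance has all its $t_j$ large. We then use it to build a section.

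\subsection{From the eigenform to a log-concave measure}

\begin{lemma}\label{Le:OneScale}
For every $j\in\{1,\dots,p\}$ there is a log-concave probability density on $\Omega$ whose covariance matrix $A$ satisfies
$$t_j(A)\geq\frac{j^3}{2^9\,p\lambda}.$$
\end{lemma}

\begin{proof}
Set $\varepsilon:=j/(8p)$ and $s:=4\lambda/(p\varepsilon^2)=2^8p\lambda/j^2$. For $y\in\R^n$, let $\mu_y$ and $\rho_y$ be the probability measures on $\Omega$ with densities proportional to $g_s(y-\cdot)$ and to $\rho\,g_s(y-\cdot)$. Denote their covariance matrices by $A_y$ and $B_y$. The measure $\rho_y$ is the law of $X$ given $Y_s=y$, so that $\E\tr B_{Y_s}=\mathsf m(s)$.

Since $\Omega$ is convex, $\mu_y$ is $s$-strongly log-concave. The Brascamp--Lieb inequality gives
\begin{equation}\label{Eq:BL}
A_y\leq s^{-1}I.
\end{equation}
The logarithmic Sobolev and Talagrand inequalities for $\mu_y$ \cite[Chapter~9]{Villani} bound the squared Wasserstein distance to $\mu_y$ by $s^{-2}$ times the relative Fisher information:
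$$W_2(\rho_y,\mu_y)^2\leq\frac1{s^2}\int_\Omega|\nabla\log\rho|^2\,d\rho_y.$$
They apply because $\sqrt\rho=|\beta|\in H^1(\Omega)$. Averaging over $y=Y_s$ and using \eqref{Eq:Gaffney},
$$\E\,W_2(\rho_{Y_s},\mu_{Y_s})^2\leq\frac4{s^2}\int_\Omega\bigl|\nabla|\beta|\bigr|^2\leq\frac{4\lambda}{s^2}.$$

The square root of the trace of the covariance of a measure is its $W_2$-distance to the set of Dirac masses. It is therefore $1$-Lipschitz for $W_2$. Minkowski's inequality and Lemma~\ref{Le:VanTrees} now give
$$\bigl(s\,\E\tr A_{Y_s}\bigr)^{1/2}\geq\sqrt{s\,\mathsf m(s)}-\sqrt{\frac{4\lambda}s}
\geq\sqrt p\,\Bigl(\frac1{\sqrt{1+\varepsilon^2}}-\varepsilon\Bigr)\geq\sqrt p\,(1-2\varepsilon).$$
Hence $s\tr A_y\geq p(1-4\varepsilon)=p-j/2$ for some $y$. By \eqref{Eq:BL}, the $p-j$ largest eigenvalues of $A_y$ add up to at most $(p-j)/s$. Thus $t_j(A_y)\geq j/(2s)$, which is the claim.
\end{proof}

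\begin{proposition}\label{Pr:AllScales}
There is a random vector $U$ with values in $\Omega$ and with a log-concave density, whose covariance matrix $A$ satisfies
$$\Bigl(\prod_{j=1}^pt_j(A)\Bigr)^{1/p}\geq\frac{p^2}{2^{16}e^5\lambda}.$$
\end{proposition}

\begin{proof}
Let $\ell$ run over the powers of two $1,2,4,\dots$ not exceeding $p$. Their sum $S$ is less than $2p$. Let $U_\ell$ be independent random vectors with the densities given by Lemma~\ref{Le:OneScale} for $j=\ell$, and let $A^{(\ell)}$ be their covariances. Set
$$U:=\sum_\ell\frac\ell S\,U_\ell.$$
This vector lies in $\Omega$ by convexity. Its density is log-concave by Pr\'ekopa's theorem, and its covariance is $A=\sum_\ell(\ell/S)^2A^{(\ell)}$. Given $j$, choose $\ell$ with $j/2<\ell\leq j$. Then
$$t_j(A)\geq\frac{\ell^2}{4p^2}\,t_\ell(A^{(\ell)})\geq\frac{\ell^5}{2^{11}p^3\lambda}\geq\frac{j^5}{2^{16}p^3\lambda}.$$
We multiply these inequalities and use $p!\geq(p/e)^p$.
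\end{proof}

\subsection{From a log-concave measure to a section}

A gauge is a nonnegative, convex, positively $1$-homogeneous function on $\R^n$; it need not be even. We use the following known result.

\begin{theorem}[\cite{BK}, combined with \cite{BKL}]\label{Th:BK}
Let $\widetilde U$ be a log-concave random vector of $\R^n$ with mean zero and identity covariance. For every gauge $\|\cdot\|$,
$$\E\|G\|\leq L_n\,\E\|\widetilde U\|,\qquad L_n:=C\sqrt{\log n}.$$
\end{theorem}

The estimate of \cite{BK} contains the Kannan--Lov\'asz--Simonovits constant as an additional factor. That constant is now known to be bounded \cite{BKL,BaKa}.

\begin{proposition}\label{Pr:Section}
Let $U$ be a random vector with values in $\Omega$, with a log-concave density and covariance matrix $A$. Then
$$\vol_p(\Omega)^{2/p}\geq\frac{\omega_p^{2/p}}{4L_n^2}\Bigl(\prod_{j=1}^pt_j(A)\Bigr)^{1/p}.$$
\end{proposition}

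\begin{proof}
After a translation, $\E U=0\in\Omega$. Let $\|\cdot\|$ be the gauge such that $\Omega=\{\|\cdot\|<1\}$. Theorem~\ref{Th:BK}, applied to $A^{-1/2}U$ and to the gauge $\|A^{1/2}\cdot\|$, gives
$$\E\|A^{1/2}G\|\leq L_n\,\E\|U\|\leq L_n.$$

Let $\Gamma$ be the $n\times p$ matrix whose columns are independent copies of $A^{1/2}G$. It has rank $p$ almost surely. Let $\sigma$ be the uniform probability on $\mathbb S^{p-1}$, and set
$$M:=\int\|\Gamma\theta\|\,d\sigma(\theta).$$
For each unit vector $\theta$, $\Gamma\theta$ has the law of $A^{1/2}G$. Hence $\E\log M\leq\log\E M\leq\log L_n$. By polar coordinates and Jensen's inequality,
\begin{equation}\label{Eq:RandomSection}
\vol_p(\Omega)\geq\mathcal H^p(\Omega\cap\Gamma\R^p)
=\omega_p\sqrt{\det\Gamma^T\Gamma}\int\|\Gamma\theta\|^{-p}\,d\sigma
\geq\omega_p\sqrt{\det\Gamma^T\Gamma}\;M^{-p}.
\end{equation}

Next, $\det\Gamma^T\Gamma=\prod_{i=1}^pd_i^2$, where $d_i$ is the distance from the $i$-th column to the span of the previous ones. Condition on these previous columns, and let $\Pi$ be the projection onto the orthogonal complement of their span. Then $d_i^2$ has the law of $\sum_k\kappa_kG_k^2$, where the $\kappa_k\geq0$ are the eigenvalues of $\Pi A\Pi$. By \eqref{Eq:KyFan}, $\sum_k\kappa_k\geq t_{p-i+1}(A)$. Concavity of the logarithm gives
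$$\E\log d_i^2\geq\log t_{p-i+1}(A)+\E\log G_1^2\geq\log\frac{t_{p-i+1}(A)}4,$$
because $\E\log G_1^2=-\gamma-\log2>-\log4$, where $\gamma$ is Euler's constant. It remains to take logarithms and then expectations in \eqref{Eq:RandomSection}.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{Th:Sections}]
Propositions~\ref{Pr:AllScales} and~\ref{Pr:Section} give
$$\lambda\,\vol_p(\Omega)^{2/p}\geq\frac{p^2\,\omega_p^{2/p}}{2^{18}e^5L_n^2}.$$
The test function $1-|x|^2$ shows that $\lD(\mathbb B^p)\leq p(p+4)/2\leq3p^2$. Hence $p^2\omega_p^{2/p}\geq\mathsf F_p/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Co:Maxwell}]
By Theorem~\ref{Th:Main}, and since $(n^2)^{2/(n-1)}=1+O(\frac{\log n}n)$, it suffices to show that
$$V_{n-1}(\Omega)\leq n^2\vol_{n-1}(\Omega).$$
Fix a unit vector $v$. Let $S_v$ be the area of the projection of $\Omega$ onto $v^\perp$, and let $h$ be the length of a longest chord parallel to $v$. The chord length is a concave function on the projection, so $|\Omega|\geq hS_v/n$. The point $hv$ lies on the boundary of $\Omega-\Omega$, and a supporting hyperplane there shows that $\Omega$ lies in a slab of width at most $h$. Hence $|\Omega|\leq h\vol_{n-1}(\Omega)$, and so $S_v\leq n\vol_{n-1}(\Omega)$.

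By Cauchy's formula, $V_{n-1}(\Omega)$ is $n\omega_n/(2\omega_{n-1})$ times the average of $S_v$. This factor is at most $n$, which concludes the proof.
\end{proof}

\section{Mean convexity and collapse: proofs of Theorems~\ref{Th:MeanConvex} and~\ref{Th:Collapse}}\label{Se:Last}

Both proofs consist in choosing the vector field $Z$ in \eqref{Eq:Variation2}.

\subsection{Mean-convex cavities: proof of Theorem~\ref{Th:MeanConvex}}

Here $p=n-1$, and Lemma~\ref{Le:Variation} applies because \eqref{Eq:Gaffney} holds. By the theorems of Brenier and McCann \cite[Chapters~2 and~4]{Villani}, there is a convex $1$-Lipschitz function $\psi$ on $\R^n$ whose gradient transports $\rho$ to the uniform probability on $\mathbb B^n$. Its Alexandrov Hessian satisfies $\det D^2\psi=\omega_n\rho$ almost everywhere on $\{\rho>0\}$.

The mollifications $\psi_\varepsilon$ are convex and $1$-Lipschitz, and $D^2\psi_\varepsilon\to D^2\psi$ almost everywhere. Apply the divergence theorem and \eqref{Eq:Variation2} to $Z=\nabla\psi_\varepsilon$. By Fatou's lemma,
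$$\int_\Omega\tr D^2\psi\leq\Per(\Omega),\qquad\int_\Omega\rho\tr(P\,D^2\psi)\leq2\sqrt\lambda.$$
By \eqref{Eq:Pbounds}, $\tr(P\,D^2\psi)$ is at least the sum of the $p$ smallest eigenvalues of $D^2\psi$. The remaining eigenvalue is at most $\tr D^2\psi$. The arithmetic--geometric mean inequality therefore gives
$$\omega_n\rho\leq\tr D^2\psi\,\Bigl(\frac{\tr(P\,D^2\psi)}p\Bigr)^p\qquad\text{a.e. on }\{\rho>0\}.$$
By H\"older's inequality,
$$\omega_n^{1/n}=\int_\Omega(\omega_n\rho)^{1/n}\rho^{p/n}\leq\Per(\Omega)^{1/n}\Bigl(\frac{2\sqrt\lambda}p\Bigr)^{p/n}.$$
This is the stated inequality. The comparison with $\mathsf F_{n-1}$ follows from \eqref{Eq:Asymptotics}.\qed

\subsection{Collapsing sequences: proof of Theorem~\ref{Th:Collapse}}

We write $\lambda_k$, $X_k$ and $P_k$ for the objects of Section~\ref{Se:Prelim} attached to $\Omega_k$. Inside expectations, all functions are evaluated at $X_k$.

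\paragraph{The case $\dim K<p$.}
By John's theorem, after a rigid motion there is a centred ellipsoid $\mathcal E_k$ with $\mathcal E_k\subset\overline{\Omega_k}\subset n\mathcal E_k$. We may take its semi-axes $D_1\geq\dots\geq D_n$ along the coordinate axes. Then $D_1\geq1/(2n)$, and $D_p\to0$ because $\dim K<p$.

Let $Z(x):=(0,\dots,0,x_p,\dots,x_n)$. We have $|Z|\leq nD_p$ on $\Omega_k$, and $\tr(P_kDZ)\geq1$ by \eqref{Eq:Pbounds}. Thus \eqref{Eq:Variation2} gives $\lambda_k\geq(2nD_p)^{-2}$. Since $V_p(\Omega_k)\geq\omega_pD_1\cdots D_p$,
$$J_p(\Omega_k)\geq\frac{\omega_p^{2/p}}{4n^2}\Bigl(\frac{D_1}{D_p}\Bigr)^{2/p}\longrightarrow+\infty.$$

\paragraph{The case $\dim K=p$.}
We may assume that $K\subset\R^p\times\{0\}$ and that its relative interior $K^\circ$ contains the origin. Passing to a subsequence, we may also assume that $\lambda_k$ converges to its lower limit and that this limit is finite.

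Let $\Pi$ be the projection onto $\R^p\times\{0\}$. The supremum of $|(I-\Pi)x|$ over $\Omega_k$ tends to zero. Hence \eqref{Eq:Variation2} with $Z(x)=(I-\Pi)x$ gives $\E\tr(P_k(I-\Pi))\to0$. By \eqref{Eq:Pbounds},
$$\tr\bigl((P_k-\Pi)^2\bigr)\leq2p-2\tr(P_k\Pi)=2\tr\bigl(P_k(I-\Pi)\bigr).$$
Therefore $P_k(X_k)\to\Pi$ in mean square.

Fix $t>1$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $tK^\circ$, and set $\psi(x):=-\log\varphi(\Pi x)$. This function is smooth on a fixed compact neighbourhood of $K$, which contains $\overline{\Omega_k}$ for large $k$. It satisfies
$$\tr(\Pi D^2\psi)-|\nabla\psi|^2=t^{-2}\lD(K^\circ).$$
By \eqref{Eq:Variation2} with $Z=\nabla\psi$ and Young's inequality,
$$\lambda_k\geq\E\bigl[\tr(P_kD^2\psi)-|\nabla\psi|^2\bigr]=t^{-2}\lD(K^\circ)+o(1).$$
We let $k\to\infty$ and then $t\to1$. The last assertions of (ii) follow from $V_p(\Omega_k)\to\mathcal H^p(K)$ and from the Faber--Krahn inequality in $\R^p$ with its equality case.\qed

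\end{document}
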